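\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Non-radial instability of Einstein clusters with the Einasto profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Einstein clusters with the Einasto profile have been proposed as stable dark matter halos, on the basis of single-orbit stability and positive binding energy. We analyse their linearised Einstein--Vlasov equations, without a fluid closure, and show that they are unstable to odd-parity perturbations. If the epicyclic and orbital frequencies coincide at some radius, every even multipole $l\ge2$ is unstable. This includes all untruncated clusters. Otherwise the outer edge carries a growing mode in every sufficiently large multipole, and we calculate its growth rate. The two mechanisms cover every Einasto index and compactness, apart from at most countably many cut-off radii for each profile. There is no exception when the orbital frequency decreases outwards. In Newtonian gravity the edge instability occurs for every truncated Einasto profile, and it survives smoothing of the edge.
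\end{abstract}

\section{Introduction}

The Einstein cluster, introduced in 1939 \cite{Einstein}, is a static sphere of collisionless particles on randomly oriented circular geodesics. Its density can be prescribed almost freely, which makes it a convenient relativistic model of a dark matter halo \cite{Lake,BH,Cardoso}. Acharyya, Banerjee and Kar \cite{ABK} combined it with the Einasto profile \cite{Einasto} and fitted the SPARC rotation curves. They classified clusters with $R\ge6M$ as stable, and found positive binding energy for all the fitted halos. The analysis of gravitational perturbations was left open.

The tests used in \cite{ABK} concern one orbit in a fixed metric, or the binding energy along a sequence of equilibria \cite{Gilbert,Zapolsky}. Neither detects non-spherical collective motion. B\"ohmer and Harko \cite{BH} found quadrupole stability with a Newtonian anisotropic fluid model. Relativistic work on odd-parity (axial) perturbations of such halos also uses a fluid, whose fluctuations decouple from the metric \cite{Cardoso,Pezzella}. As stressed in \cite{rot}, a fluid closure does not follow from the particle model.

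The kinetic problem has a longer history in Newtonian gravity. The homogeneous sphere of circular orbits is stable \cite{FP}, and Polyachenko \cite{Pol} found stability of inhomogeneous spheres in the WKB approximation. On the other hand, Barnes, Goodman and Hut \cite{BGH} and Palmer, Papaloizou and Allen \cite{PPA} gave numerical and analytical evidence of instability in models with nearly circular orbits. Breen et al.\ \cite{Breen} describe the question as unsettled.

In this work we derive the exact axial response of an Einstein cluster and prove two instabilities. The first is relativistic and of two-stream type. It occurs near a radius where slightly eccentric orbits close. The second is a surface wave that grows by exchanging angular momentum with resonant particles beneath it. Its mechanism is familiar from edge modes of discs \cite{LBK,Toomre,PL}. In a sphere, amplifying and damping resonances alternate below the surface, so the net sign is not evident. We fix the sign by selecting an orbital harmonic for which the amplifying resonances dominate. The Newtonian response and its local dispersion relation are classical \cite{FP}. To our knowledge, Results 1--3 below are new.

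Section 2 derives the perturbation equations, and section 3 collects the properties of the Einasto profile that we need. The instabilities are proved in section 4. Section 5 applies them to halo models.

\section{Theoretical construction of the perturbed cluster}

\subsection{Equilibrium of the cluster}

We put $G=c=1$. The metric is
\begin{equation}
ds^2=-N^2dt^2+X^2dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\quad
X^{-2}=1-\frac{2m}{r},\quad \frac{rN'}{N}=v^2=\frac{m}{r-2m},
\end{equation}
with $m'=4\pi r^2\rho$. Outside the radius $R\le\infty$ it is the Schwarzschild metric of mass $M=m(R)$. Per unit rest mass, the particle Hamiltonian is $H_0=N(1+p_r^2/X^2+L^2/r^2)^{1/2}$. A circular orbit has $L=rv\gamma$ and angular frequency $\Omega=Nv/r$, where $\gamma=(1-v^2)^{-1/2}$. Let $r_c(L)$ be its radius and $\xi=r-r_c(L)$. Up to cubic terms,
\begin{equation}
H_0=E(L)+\frac{p_r^2}{2\mathcal M}+\frac12\mathcal M\kappa^2\xi^2,\qquad
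\mathcal M=\frac{X^2\gamma}{N},\qquad
\mathcal M\kappa^2r_c'=\frac{2\Omega}{\gamma^2r}. \label{epi}
\end{equation}
The last identity follows by differentiating $\partial_rH_0=0$ along the circular orbits. Using $L^2=mr^2/(r-3m)$, we obtain the dimensionless quantities
\begin{equation}
q\equiv\frac{4\pi r^3\rho}{m},\quad w\equiv8\pi r^2\rho,\quad
k^2\equiv\frac{\kappa^2}{\Omega^2}=1+q-\frac{6m}{r},\quad
p\equiv-\frac{d\ln\Omega}{d\ln r}=\frac{3-qX^2}{2}. \label{defs}
\end{equation}
Throughout we assume $r>3m$ and $k^2>0$ in the matter. These are the orbital stability conditions of \cite{ABK}. The distribution of rest mass $M_0$ in canonical phase space is
\begin{equation}
f_0=\frac{\mathcal F(L)}{8\pi^2}\,\delta(\xi)\delta(p_r),\qquad
L\mathcal F\,dL=dM_0=\frac{4\pi r^2X\rho}{\gamma}dr,\qquad
\mathcal F=\frac{w}{Lv\gamma^4Xk^2}.
\end{equation}

\subsection{Axial field equations}

By spherical symmetry it suffices to treat axisymmetric perturbations. An axial perturbation replaces $d\phi$ by $d\phi+A_Idx^I$, where $x^I=(t,r,\theta)$. The field $F=dA$ is gauge invariant. The Killing identity for $\partial_\phi$ gives the standard Maxwell form of the field equations \cite{Geroch},
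\begin{equation}
\frac1{\sqrt{-g}}\partial_J\left(\sqrt{-g}\,r^2\sin^2\theta\,F^{IJ}\right)=16\pi T^I{}_\phi,\qquad
\sqrt{-g}\,T^I{}_\phi=\int fL_z\dot x^I\,d^3p. \label{maxwell}
\end{equation}
A dot denotes $d/dt$. The other Einstein equations hold to first order by parity.

For $l\ge2$ we use the Regge--Wheeler gauge \cite{RW},
\begin{equation}
A=\big(a(r)\,dt+ib(r)\,dr\big)S(\theta)e^{-i\omega t},\qquad S\propto P_l'(\cos\theta),\qquad \int_{S^2}S^2\sin^2\theta=1.
\end{equation}
We test Eq.~(\ref{maxwell}) against $\tilde A=(\tilde a\,dt-i\tilde b\,dr)Se^{i\omega t}$. The $\theta$ equation then follows from current conservation. The resulting bilinear form is symmetric, so we display only its quadratic form. The field equations say that $Q=Q_g+Q_m$ is stationary, where
\begin{equation}
Q_g=\int_0^\infty\left[\frac{r^4e^2}{NX}+\Lambda r^2\left(\frac XNa^2-\frac NXb^2\right)\right]dr,\qquad
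e=a'-\omega b,\quad \Lambda=(l-1)(l+2), \label{Qg}
\end{equation}
and $Q_m$ arises from $16\pi\int\sqrt{-g}\,\delta T^I{}_\phi\tilde A_I\,d^3x$. The energy norm $\|F\|^2$ is the integral (\ref{Qg}) with absolute values and three plus signs. We call a cluster unstable if this norm grows exponentially for some freely evolving solution.

\subsection{Response of the particles}

The Hamiltonian changes by $-Ge^{-i\omega t}$, where $G=(a+ib\dot r)L_zS$. Let $\psi$ be the angle in the orbital plane and write $L_zS=L\sum_sd_se^{is\psi}$. The mean of $|d_s|^2$ over orbital planes is $\beta_s/8\pi$, with $\sum\beta_s=1$. Since $L_zS/L$ is proportional to the derivative of $Y_{l0}$ normal to the plane, the addition theorem gives $\sum\beta_se^{is\psi}=P_l'(\cos\psi)/P_l'(1)$. Explicitly,
\begin{equation}
\beta_s=\frac{2(l^2-s^2)}{l(l+1)}B_{\frac{l-1+s}2}B_{\frac{l-1-s}2},\qquad
B_i=4^{-i}\binom{2i}{i},\qquad s=1-l,3-l,\dots,l-1. \label{beta}
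\end{equation}
Thus $\beta_s=O(1/l)$ uniformly, and $\beta_s\sim4\sqrt{1-\mu^2}/(\pi l)$ when $s/l\to\mu\in(0,1)$.

The linearised Vlasov equation is solved by $\delta f=\{f_0,\chi\}$, where $-i\omega\chi+\{\chi,H_0\}=G$. The angle conjugate to $L$ at fixed $(\xi,p_r)$ is $\hat\psi=\psi-r_c'p_r$. The coefficient of $Ld_se^{is\hat\psi}$ in $G$ is
\[
a+a'\xi+\frac{i}{\mathcal M}(b+\tau_sa)p_r+\dots,\qquad \tau_s=s\mathcal Mr_c'.
\]
Only these terms are needed, because $\delta f$ contains at most first derivatives of $\delta(\xi)\delta(p_r)$. Put $\omega_s=\omega-s\Omega$. By Eq.~(\ref{epi}), the corresponding coefficient of $\chi$ is
\[
\frac{ia}{\omega_s}+i\,\frac{\omega_sa'-\kappa^2(b+\tau_sa)}{\omega_s^2-\kappa^2}\,\xi
+\frac{a'-\omega_s(b+\tau_sa)}{\mathcal M(\omega_s^2-\kappa^2)}\,p_r+\dots.
\]
We insert this in $\delta f=\{f_0,\chi\}_{\xi,p_r}-\partial_Lf_0\,\partial_{\hat\psi}\chi$ and integrate the first term by parts. We also include the change $\delta\dot r=-ibL_zS/\mathcal M$ of the velocity at fixed momentum. The result is
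\begin{equation}
Q_m=2\sum_s\beta_s\left[-\int\frac{L^2}{\mathcal M}\,T_s\,dM_0+s\int\frac{L^3a^2}{\omega_s}\,d\mathcal F\right], \label{Qm}
\end{equation}
where, with $e_s=e+s\Omega b$,
\begin{equation}
T_s=\sum_\pm\pm\frac{[a'\mp\kappa(b+\tau_sa)]^2}{2\kappa(\omega_s\mp\kappa)}+b^2
=\frac{e_s^2-2\omega_s\tau_sae_s+\kappa^2\tau_s^2a^2}{\omega_s^2-\kappa^2}-2\tau_sab. \label{Ts}
\end{equation}
The poles $\omega_s=-\kappa,0,\kappa$ are the inner Lindblad, corotation and outer Lindblad resonances. The measure $d\mathcal F$ includes the drop of $\mathcal F$ to zero at $R$. Section 4.4 recovers this surface term from smooth edges.

For large $l$ we use the variables
\[
u=\ln\frac rR,\quad \nu=\frac\omega\Omega,\quad a_1=\frac{\partial_ua}{l},\quad a_2=Nb,\quad
\varpi=\frac{\omega r}{lN},\quad \mathcal W=\frac{r^3}{NX}.
\]
Then
\begin{align}
Q&=l^2\int\mathcal W(\mathcal V+\mathcal P)\,du-\left[\frac{2w\mathcal W}{\gamma^2k^2}\sum_s\frac{s\beta_sa^2}{\nu-s}\right]_{r=R}, \label{Q}\\
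\mathcal V&=(a_1-\varpi a_2)^2+\frac\Lambda{l^2}(X^2a^2-a_2^2),\\
\mathcal P&=-w\sum_s\beta_s\left[\sum_\pm\frac{\pm C_{s\pm}^2}{2k(\nu-s\mp k)}+\frac{v^2a_2^2}{l^2}
-\frac{2s\,(\partial_u\ln\mathcal F)\,a^2}{l^2\gamma^2k^2(\nu-s)}\right], \label{P}
\end{align}
with $C_{s\pm}=a_1\mp kva_2/l\mp2sa/(l\gamma^2k)$.

\subsection{The Newtonian counterpart}

The same calculation applies to a Newtonian potential perturbation $\delta\Phi=a(r)Y_{l0}e^{-i\omega t}$, which has even parity. Now $G=-aY_{l0}$, and the field equation is $\int\nabla\delta\Phi\cdot\nabla\tilde\Phi+4\pi\int\delta\rho\,\tilde\Phi=0$. One obtains Eqs.~(\ref{Q})--(\ref{P}) with
\begin{equation}
\begin{gathered}
N=X=\gamma=1,\quad v=\varpi=a_2=0,\quad \mathcal W=r,\quad \Lambda=l(l+1),\\
w=-q,\quad k^2=1+q,\quad p=(3-q)/2,\quad \mathcal F\propto q/(k^2r).
\end{gathered}\label{newt}
\end{equation}
The weights are now the Fourier coefficients of $P_l(\cos\psi)$, namely $\beta_s=B_{(l+s)/2}B_{(l-s)/2}$ for $s=-l,2-l,\dots,l$. They sum to one, and $\beta_s\sim2/(\pi l\sqrt{1-\mu^2})$ uniformly for $\mu=s/l$ in compact subsets of $(-1,1)$.

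\section{Properties of Einasto profile}

The density is $\rho=\rho_0\exp[-(r/h)^{1/n}]$ for $r\le R$, with $n>0$. It decreases strictly, so $0<q<3$, and $q\to3$ at the centre. Hence $k\to2$ at the centre, and
\begin{equation}
4-k^2>6m/r>w\qquad(0<r\le R). \label{gap}
\end{equation}
If $R=\infty$, then $q$ decays faster than any power of $r$. In that case $k<1$ at large radii.

Near the centre, each background function is a power of $r$ times a convergent series in $r^{1/n}$ and $r^2$. For finite $R$ these functions therefore extend holomorphically to a half-strip about the axis $u\le0$, in which $\partial_u\ln\mathcal F$ is bounded.

Let $\bar\rho=3m/(4\pi r^3)$. By Eq.~(\ref{defs}), $p$ has the sign of $3-q-8\pi\bar\rho r^2$. It cannot vanish identically, since that would give $1/\bar\rho=1/\rho_0+4\pi r^2$ and a rational density. So $p$ has finitely many zeros in $(0,R]$, each of finite order, and behaves as a power of $r$ at the centre. Moreover, $3-q\sim3(r/h)^{1/n}/(3n+1)$ at the centre, while $\bar\rho r^2\to0$ at infinity. For $n\ge1/2$ this gives
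\begin{equation}
c_n\equiv\inf_{r>0}\frac{(3-q)\rho_0h^2}{\bar\rho r^2}>0,\qquad
8\pi\rho_0h^2<c_n\ \Longrightarrow\ p>0\ \text{everywhere}. \label{weak}
\end{equation}
The constant $c_n$ depends only on $n$. In the Newtonian problem, $p>0$ and $1<k<2$ always hold.

We call the centre and the zeros of $p$ the \emph{critical radii}, and label values there by a subscript $*$. A finite radius $R$ is \emph{admissible} if either
\begin{itemize}
\item $p>0$ on $(0,R]$, or
\item $p(R)\ne0$ and $\Omega(R)/\Omega_*$ is irrational for every critical radius below $R$.
\end{itemize}
For fixed $(n,h,\rho_0)$ these ratios are non-constant analytic functions of $R$. Hence at most countably many radii are not admissible.

\section{Stability analysis of the cluster}

\subsection{Local dispersion relation}

By Eqs.~(\ref{Qg}) and (\ref{Ts}), the part of the integrand of $Q$ that is quadratic in $(e,b)$ is
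\begin{equation}
\frac{r^4}{NX}\left[e^2-\frac{\Lambda}{v^2}\Omega^2b^2+w\sum_s\frac{\beta_s(e+s\Omega b)^2}{k^2-(\nu-s)^2}\right]. \label{principal}
\end{equation}
Its determinant is a non-zero multiple of
\begin{equation}
\mathcal D=(1+w\Sigma_0)\left(1-\frac{wv^2}{\Lambda}\Sigma_2\right)+\frac{w^2v^2}{\Lambda}\Sigma_1^2,\qquad
\Sigma_i=\sum_s\frac{\beta_ss^i}{k^2-(\nu-s)^2}. \label{D}
\end{equation}
Away from resonances and from zeros of $\mathcal D$, the field equations form a regular first-order system for $a$ and its conjugate momentum. With the substitutions (\ref{newt}), this is also true of the Newtonian problem.

\subsection{Instability near a radius with $\kappa=\Omega$}

Suppose that $k\le1$ somewhere in the matter, and let $r_1$ be the first radius at which $k=1$. Let $l$ be even, so that $s=\pm1$ occur. At $\nu=0$ we have $\Sigma_1=0$, while $\Sigma_0$ and $\Sigma_2$ tend to $+\infty$ as $r\uparrow r_1$. Hence $\mathcal D(r_0,0)<0$ for $r_0$ slightly below $r_1$. On the imaginary $\nu$ axis, $\mathcal D$ is real and continuous, and it tends to one at infinity. It therefore vanishes at some $\omega=iy_0$ with $y_0>0$.

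We now show that any such zero produces growing solutions. We drive the cluster with an external conserved current, the divergence of an antisymmetric tensor $P$. The equation becomes $Q(A,\tilde A)=\langle P,\tilde F\rangle$, with $P$ in the weighted $L^2$ space of the energy norm.

First consider large $\im\omega$. For the test field $(\tilde a,\tilde b)=(\bar a,\bar\omega\bar b/\omega)$ one finds
\[
\im\big[\omega Q_g(A,\tilde A)\big]=\im\omega\,\|F\|^2.
\]
In $Q_m$, use the second form of $T_s$, integrate the $d\mathcal F$ term by parts, and put $a'=e_s+\omega_sb$. The terms that do not decay with $\omega$ are proportional to $s\,ab$. They cancel because $\beta_s=\beta_{-s}$. Thus $|Q_m(A,\tilde A)|\le C|\omega|^{-1}\|F\|\|\tilde F\|$ for large $|\omega|$. The Lax--Milgram lemma and a Neumann series give a unique solution $F=\mathsf R(\omega)P$ for large $\im\omega$. It is holomorphic in $\omega$, and $\|\mathsf R\|\le2|\omega|/\im\omega$.

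Fix a smooth non-zero pulse $\varphi(t)\ge0$ supported in $0<t<1$. The inverse Laplace transform $F(t)$ of $\hat\varphi\,\mathsf RP$ is the retarded response to $\varphi(t)P$. For $t>1$ it solves the source-free equations. Suppose that, for some $0<y<y_0$, the quantity $e^{-yt}\|F(t)\|$ is bounded for every $P$. By the uniform boundedness principle, $\hat\varphi\,\mathsf R$ then extends holomorphically to $\im\omega>y$. Note that $\hat\varphi(iy_0)>0$.

Let $(e_0,b_0)$ span the kernel of the form (\ref{principal}) at $(r_0,iy_0)$, or be any non-zero vector in it. Take a non-zero $g\in C_c^\infty$ with zero mean, and put
\[
g_\eta=\eta^{-1/2}g\big((r-r_0)/\eta\big),\qquad b=b_0g_\eta,\qquad a=(e_0+iy_0b_0)\int_0^rg_\eta\,dr.
\]
At $\omega=iy_0$ the norm of this field $F_\eta$ stays bounded below as $\eta\to0$, whereas $\|a\|_{L^2}=O(\eta)$. Write $Q(A,\tilde A)=\int(z_1\tilde a'+z_2\tilde a+z_3\tilde b)\,dr$. At $\omega=iy_0$, the coefficients $z_1$ and $z_3$ are $O(\eta)$ in $L^2$, and $z_2$ is $O(\eta^{1/2})$ in $L^1$.

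Let $z_0$ be $\int_0^rz_2(iy_0)\,dr$ multiplied by a fixed cut-off equal to one near $r_0$. Replacing $(z_1,z_2)$ by $(z_1-z_0,z_2-z_0')$ does not change the functional. At $iy_0$ it makes all three coefficients $O(\eta^{1/2})$ in $L^2$. Since $\tilde a'=\tilde e+\omega\tilde b$, we have found a source $P_\eta(\omega)$, holomorphic for $\im\omega>0$, with $\|P_\eta(iy_0)\|=O(\eta^{1/2})$. The identity $\hat\varphi F_\eta=\hat\varphi\,\mathsf RP_\eta$ holds for large $\im\omega$, and hence at $iy_0$ by continuation. It forces $\|F_\eta\|\to0$, a contradiction.

\begin{result}
If $\kappa\le\Omega$ somewhere in the matter, the cluster is axially unstable in every even multipole $l\ge2$. For each zero $\mathcal D(r_0,iy_0)=0$ with $0<r_0<R$, and each $0<y<y_0$, there is a finite-energy solution, source-free for $t>1$, with $\limsup_{t\to\infty}e^{-yt}\|F(t)\|=\infty$.
\end{result}

For the quadrupole, $\beta_{\pm1}=1/2$, and $\mathcal D=0$ reduces to
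\begin{equation}
(k^2-1-\nu^2+w)\left(k^2-1-\nu^2-\tfrac14wv^2\right)=4\nu^2. \label{quad}
\end{equation}
It has a growing root wherever $-w<k^2-1<wv^2/4$. In particular, $\nu=i\nu_0$ with $\nu_0=w(1+v^2/4)/4$ is a root wherever
\[
k^2-1=\tfrac12w(v^2/4-1)-\nu_0^2.
\]
For $R=\infty$ such a radius exists. Indeed, the left side goes from $3$ at the centre to about $-6M/r$ far out, while the right side vanishes at the centre and decays faster than any power. At that radius
\begin{equation}
y_0=2\pi\rho r^2\,\Omega\,(1+v^2/4). \label{rate1}
\end{equation}

\subsection{Instability of the edge}

It remains to treat clusters with $k>1$ on $(0,R]$. For these $R$ is finite, and we assume that it is admissible. The argument covers the axial and Newtonian problems together. Below, $c$ and $C$ are positive constants independent of $l$, the multipole $l$ is large, and $\epsilon=(\ln l)/l$.

\paragraph{Absence of local instability.}
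For real $r$, all zeros of $\mathcal D$ in $\nu$ are real. To see this, we first show that $\mathcal D>0$ at every integer $\nu$.

In the axial problem, $k-1\ge c$ and Eq.~(\ref{gap}) give $|k^2-(\nu-s)^2|\ge cw[1+(\nu-s)^2]$. Hence $w\Sigma_i=O(l^{i-1})$ and $\mathcal D=1+O(1/l)$. In the Newtonian problem, $\mathcal D=1-q\Sigma_0$. Only the terms with $|\nu-s|\le1$ are negative. There are at most two of them, each is at least $-\beta_s$, and any two weights sum to less than one.

The poles $\nu=s\pm k$ of $\mathcal D$ are at most simple, since each term in the sum (\ref{principal}) has rank one. As $1<k<2$ and $s$ has fixed parity, at most one pole lies between consecutive integers. The sign change at a pole forces a zero in the same interval. Since $\mathcal D(\infty)=1$, there are as many zeros as poles, and this accounts for all of them.

\paragraph{Choice of the harmonic.}
Fix $\mu\in(0,1)$. We choose one of the harmonics $s$, denoted $j$, such that $j=\mu l+O(1)$ and $\omega_0=j\Omega(R)$ satisfies
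\begin{equation}
|\omega_0-s\Omega_*|\ge c,\qquad |\omega_0-s\Omega_*\pm\kappa_*|\ge c \label{nonres}
\end{equation}
for all $s$ and all critical radii. This requires $j(\Omega(R)/\Omega_*-1)$ to avoid small neighbourhoods of $0$ and $\pm k_*$ modulo 2.

If $p>0$ throughout, only the centre matters. There $k_*=2$ and $0<\Omega(R)/\Omega_*<1$, so one of any two consecutive harmonics will do. In the other admissible case, the step $j\to j+2$ is an irrational rotation for each critical radius. Uniform equidistribution then supplies a suitable $j$ in every window of a fixed length.

\paragraph{A complex contour.}
Write $u=u_1+iu_2$. Let $d(u_1)$ be the distance from $u_1$ to the set consisting of $0$ and the zeros of $p$, capped at one. For a small fixed $\delta$, let $\mathcal C$ be the contour
\[
u_2=\delta\,d(u_1)\operatorname{sgn}p(u_1),\qquad u_1\le0,
\]
and let $U$ be the closed region between $\mathcal C$ and the real axis. By section 3, $|\partial_u^2\Omega|\le C|p(u_1)|/d$ in $U$. Taylor's theorem gives
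\begin{equation}
\im\Omega(u)\le-c\,|p(u_1)|\,|u_2|\qquad\text{in }U. \label{imO}
\end{equation}

Let $\re\omega=\omega_0+O(1/l)$ and $\im\omega\ge0$. Denote by $\Delta$ any of the denominators $\omega_s$ and $\omega_s\pm\kappa$. We divide $U$ into two parts, using a small constant $\delta_1$.

The part where $l|p|d\le\delta_1$ consists of shrinking neighbourhoods of the critical radii and of the edge. In each of them, $l\Omega$ varies by at most $C\delta_1$ and $\kappa$ varies by $o(1)$. Equation~(\ref{nonres}) and $1<k(R)<2$ give $|\re\Delta|\ge c$. The only exception is $\omega_j$ near the edge. By Eq.~(\ref{imO}) it satisfies $\im\omega_j\ge\im\omega$ in $U$, and
\begin{equation}
|\omega_j|\ge c\,(|\omega-\omega_0|+l|u|)\qquad\text{on }\mathcal C\text{ near the edge}. \label{exc}
\end{equation}

Where $l|p|d>\delta_1$, the harmonics $s\le cl$ have $\re\Delta\ge cl$. For the others, Eq.~(\ref{imO}) gives $\im\Delta\ge\im\omega+cl|p||u_2|$. Here $\im\kappa$ has been absorbed. This is possible because $l|p|\to\infty$ in this part on bounded ranges of $u_1$, while near the centre $l|p|>\delta_1$ and $\partial_u\kappa\to0$.

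Consequently no denominator vanishes in $U$ when $\im\omega>0$. On $\mathcal C$, and in $U$ near the centre, all denominators other than (\ref{exc}) obey
\begin{equation}
|\Delta|\ge c\left(1+\left|s-\frac{\re\omega}{\re\Omega}\right|\right),\qquad\text{so that}\qquad
\sum_s\frac{\beta_s}{|\Delta|}=O(\epsilon). \label{sum}
\end{equation}
For the Newtonian weights we have also used $\Omega\ge\Omega(R)$ on the real axis. For small $\delta$ this gives $|\Delta|\ge cl$ when $|s|/l$ is near one.

Thus $\mathcal D=1+O(\epsilon)$ on $\mathcal C$ and near the centre. On the real axis, $\mathcal D\ne0$ for $\im\omega>0$. For very large $\im\omega$ it has no zero in $U$, and none can enter as $\im\omega$ is lowered. By the argument principle, the field equations are regular throughout $U$ for $\im\omega>0$. We may therefore integrate them along $\mathcal C$ and continue the solution back to real $r$.

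\paragraph{The interior solution.}
Put $\sigma=\omega/\Omega(R)-j$, and let $c/l\le|\sigma|\le C/l$ and $\im\sigma\ge c/l^2$. By Eqs.~(\ref{exc}) and (\ref{sum}), the coefficients of $\mathcal P$ are $O(\epsilon)$ on $\mathcal C$. Also $|\varpi|\le1-c$ there, because $r/N$ increases with $r$ and $\varpi(R)\to\mu v(R)$.

We eliminate the algebraic variable $a_2$. Then $\mathcal V+\mathcal P$ becomes $\mathsf Aa_1^2+2\mathsf Ca_1a+\mathsf Ba^2$, with
\[
\mathsf A=(1-\varpi^2)^{-1}+O(\epsilon),\qquad \mathsf B=X^2+O(\epsilon),\qquad \mathsf C=O(\epsilon).
\]
The ratio $Z=(\mathsf Aa_1+\mathsf Ca)/a$ obeys
\begin{equation}
\partial_uZ=l\left[\mathsf B-\frac{(Z-\mathsf C)^2}{\mathsf A}\right]-Z\,\partial_u\ln\mathcal W. \label{ric}
\end{equation}
The root near $X/\sqrt{1-\varpi^2}$ attracts at a rate of at least $cl$ along $\mathcal C$. The integral form of Eq.~(\ref{ric}), started at $u_1=-\infty$, is therefore a contraction on a ball of radius $C\epsilon$ about this root. Its fixed point is holomorphic in $\omega$ and represents the solution that decays at the centre.

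Let $Z^{(0)}$ and $a^{(0)}$ be the corresponding solution for $\mathcal P=0$, with $a^{(0)}(R)=1$. Subtracting the two Riccati equations gives, at the edge,
\begin{equation}
Z_{\rm in}=Z^{(0)}(R)+I(\omega)+O(\epsilon^2),\qquad
I=\frac{l}{\mathcal W(R)}\int_{\mathcal C}\mathcal W\,\mathcal P[a^{(0)}]\,du. \label{Zin}
\end{equation}
The factor $\mathcal W(a^{(0)})^2$ decays like $e^{-cl|u|}$. By Eqs.~(\ref{exc}) and (\ref{sum}), the last two terms of Eq.~(\ref{P}) contribute $O(\epsilon/l)$. We absorb them in the error and keep only the Lindblad terms in $I$. Then $I$ is holomorphic and $O(\epsilon)$ in a disc of fixed radius about $\omega_0$. Cauchy's estimate gives $I(\omega)=I(\omega_0)+O(\epsilon/l)$. Likewise, $Z^{(0)}(R)$ is holomorphic and bounded for $|\omega-\omega_0|<cl$. It differs by $O(l^{-2})$ from its value at $\omega_0$, which is real.

From here on, background quantities are evaluated at $R$. Put
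\[
x=lu,\qquad \zeta=X\sqrt{1-\mu^2v^2},\qquad Z_0=\frac{X^2}{\zeta},\qquad C_\pm=\zeta\mp\frac{2\mu}{\gamma^2k}.
\]
The range $|x|>\ln^2l$ contributes less than any power of $1/l$ to $I(\omega_0)$. In the remaining range we return the contour to the real axis, joining it between two poles. The integrand is real there, so $\im I(\omega_0)$ comes only from the poles. Equation~(\ref{imO}) prescribes the rule $\im(z+i0)^{-1}=-\pi\delta(z)$. In this range, for the resonant harmonics,
\[
a^{(0)}\simeq e^{\zeta x},\qquad \nu-s\simeq j-s+\mu px,\qquad \beta_s\simeq\beta_j,\qquad C_{s\pm}/a^{(0)}\simeq C_\pm,
\]
with errors that change the sum of residues by $o(1/l)$.

Since $j-s$ is even, the inner and outer Lindblad resonances lie at $\mu|p||x|=d_-+2i$ and $\mu|p||x|=d_++2i$ respectively, for $i=0,1,2,\dots$. Here
\[
(d_-,d_+)=(k,2-k)\quad\text{if }p>0,\qquad (d_-,d_+)=(2-k,k)\quad\text{if }p<0.
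\]
Summing the two geometric series, we find
\begin{equation}
\im I(\omega_0)=-\frac{\pi w\beta_j}{2k\mu|p|}\,[\Gamma+o(1)],\qquad
\Gamma=\frac{C_-^2e^{-2\zeta d_-/(\mu|p|)}-C_+^2e^{-2\zeta d_+/(\mu|p|)}}{1-e^{-4\zeta/(\mu|p|)}}. \label{Gamma}
\end{equation}

\paragraph{The sign of $\Gamma$.}
If $p<0$, then $d_-<d_+$ and $C_->|C_+|$. Hence $\Gamma>0$ for every $\mu$.

If $p>0$, we choose $\mu$ so that $C_+=0$, which switches off all the outer Lindblad resonances at leading order:
\begin{equation}
\mu^{-2}=v^2+\frac{4}{\gamma^4k^2X^2}. \label{mu}
\end{equation}
This value is less than one exactly when $k^2\gamma^2X^2<4$. Since $\gamma^2X^2=(1-3m/r)^{-1}$, the condition is $q<3-6m/r$, which is precisely $p>0$. In the Newtonian problem Eq.~(\ref{mu}) gives $\mu=k/2<1$. We can therefore always arrange that $\Gamma>0$.

\paragraph{The exterior solution.}
In the Newtonian problem, $Z_{\rm out}=-(l+1)/l$. In the axial problem, $\Psi=r^3e$ satisfies the Regge--Wheeler equation in the tortoise coordinate $r_\star$:
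\[
-\partial_\star^2\Psi+V\Psi=\omega^2\Psi,\qquad V=N^2\left[\frac{l(l+1)}{r^2}-\frac{6M}{r^3}\right],\qquad
Z_{\rm out}=\frac{\Lambda}{l\,(N^2+r\,\partial_\star\Psi/\Psi)}.
\]
As $\mu v<1$, we have $V-\omega_0^2\ge cl^2$ on a fixed interval $[R,R_1]$. Let $\Psi_1$ be the solution with $\Psi_1(R)=1$ and $\Psi_1(R_1)=0$. Its value of $Z_{\rm out}$ is holomorphic and bounded for $|\omega-\omega_0|<cl$. At $\omega_0$ this value is real and equals $-Z_0+O(1/l)$.

Cutting off $\Psi_1$ near $R_1$ leaves a residual $O(e^{-cl})$. We remove it with the resolvent of the self-adjoint Dirichlet problem on $r>R$, whose norm is at most $1/|\im\omega^2|=O(l)$. The square-integrable solution therefore has the same $Z_{\rm out}$ up to $O(e^{-cl})$.

\paragraph{Matching.}
Stationarity of Eq.~(\ref{Q}) at the edge requires
\[
Z_{\rm in}-Z_{\rm out}=\frac{2w}{l\gamma^2k^2}\sum_s\frac{s\beta_s}{j-s+\sigma}.
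\]
The terms $s\ne j$ equal a real constant of size $O(\epsilon)$, up to an error $O(\epsilon/l)$. Collecting our estimates, the condition becomes
\begin{equation}
\frac K\sigma=Y+i\im I(\omega_0)+O(\epsilon^2),\qquad K=\frac{2wj\beta_j}{l\gamma^2k^2}. \label{disp}
\end{equation}
Here $Y=2Z_0+o(1)$ is real and independent of $\sigma$, and the error is holomorphic in $\sigma$.

Without the error, the root is $\sigma_0=K/(Y+i\im I(\omega_0))$. Its modulus is of order $1/l$. By Eq.~(\ref{Gamma}), $\im\sigma_0$ is positive and of order $l^{-2}$, for either sign of $w$. The disc $|\sigma-\sigma_0|\le l^{-5/2}$ thus lies in the range where our estimates hold. On its boundary, $|K/\sigma-K/\sigma_0|\ge cl^{-3/2}\gg\epsilon^2$. By Rouch\'e's theorem, Eq.~(\ref{disp}) has a root in the disc.

\begin{result}
Let $\kappa>\Omega$ on $(0,R]$, with $R$ admissible. There is a $\mu\in(0,1)$ with $\Gamma>0$. For any such $\mu$, and every sufficiently large $l$, the cluster has a growing axial normal mode with
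\begin{equation}
\frac{\re\omega}{\Omega}=\mu l+O(1),\qquad
\frac{\im\omega}{\Omega}=\frac{\pi w^2\beta_j^2\,\Gamma}{4\gamma^2k^3|p|Z_0^2}\,[1+o(1)], \label{rate2}
\end{equation}
where all coefficients are evaluated at $R$. With the substitutions (\ref{newt}), the same holds for the potential perturbations of every truncated Newtonian Einasto cluster.
\end{result}

The Newtonian proof uses only that $\rho$ is a positive, non-constant, non-increasing analytic function of $r^{1/n}$ on $[0,R]$. Every such sphere of circular orbits is therefore unstable. The hypothesis that $\rho$ is non-constant cannot be dropped, since the homogeneous sphere is stable \cite{FP}.

\subsection{Smoothing of the edge}

Fix one of these modes. Continue the density past $R$ by any smooth non-increasing function that vanishes beyond $R+\eta$. In the relativistic problem assume $R>6M$, so that the added orbits are stable.

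In the new layer, integrate the $d\mathcal F$ term of Eq.~(\ref{Qm}) by parts. This reproduces the surface term of Eq.~(\ref{Q}) and leaves coefficients that are bounded uniformly in $\eta$. In the layer, $\nu$ is close to $j$ and $k$ stays in a compact subset of $(0,2)$. Hence $\mathcal D=1+O(1/l)$ there, and the transfer matrix across the layer is $1+O(\eta)$. The total mass and the normalisation of $N$ also change by $O(\eta)$. The matching function therefore converges uniformly on the disc used above, and its zero persists by Rouch\'e's theorem.

\begin{result}
Each mode of Result 2 persists under every sufficiently thin, smooth, non-increasing taper of the density, provided $R>6M$ in the relativistic case. Its frequency tends to that of the sharp edge as the thickness tends to zero.
\end{result}

\section{Consequences for Einasto halo models}

Consider a relativistic Einasto cluster that passes the orbital stability test of \cite{ABK}. Results 1 and 2 give the following.
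\begin{itemize}
\item If $R=\infty$, it is unstable in every even multipole $l\ge2$.
\item If $R<\infty$ and $\Omega'<0$ on $(0,R]$, it is unstable in infinitely many multipoles. By Eq.~(\ref{weak}), this covers every $R$ when $n\ge1/2$ and $8\pi\rho_0h^2<c_n$.
\item For arbitrary $(n,h,\rho_0)$, the same is true for all $R$ outside an at most countable set.
\end{itemize}
Thus neither $R\ge6M$ nor positive binding energy ensures dynamical stability.

The axial instabilities are very slow in weak fields. The rate (\ref{rate1}) is attained where $q\simeq6M/r$, and it is approximately $3(M/r)^2\Omega$. The axial rate (\ref{rate2}) contains the factor $w^2=4q^2(M/R)^2$.

The SPARC halos of \cite{ABK} lie in the Newtonian regime, where the edge instability has no such suppression. With $\mu=k/2$, Eq.~(\ref{rate2}) becomes
\begin{equation}
\frac{\im\omega}{\Omega(R)}\sim\frac{8q^2e^{-4/p}}{\pi k^3p^2\,(1-e^{-8/(kp)})}\,\frac1{l^2},\qquad
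k=\sqrt{1+q},\quad p=\frac{3-q}2,\quad q=\frac{3\rho(R)}{\bar\rho(R)}.
\end{equation}
The coefficient is positive and depends only on $n$ and $R/h$. The rotation curve data do not determine $R$ \cite{ABK}, but no finite choice of $R$ removes this instability. The local dispersion relation has only real roots in these models, which explains why a local WKB test does not detect the modes.

These statements concern an isolated halo with exactly circular orbits. The rates are small, and we have not estimated how large $l$ must be. We therefore do not claim that a fitted halo is disrupted within a Hubble time. The rotation curve fits themselves are unaffected.

\section{Conclusion}

We have studied non-radial perturbations of the Einasto Einstein cluster using the collisionless dynamics of its particles. Our findings are as follows.
\begin{itemize}
\item The axial Einstein--Vlasov equations reduce exactly to the one-dimensional problem (\ref{Qg}), (\ref{Qm}). The matter couples to the metric through orbital resonances.
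\item A radius with $\kappa=\Omega$ makes every even multipole $l\ge2$ unstable. Every untruncated cluster has such a radius, and its quadrupole growth exponent is at least (\ref{rate1}).
\item If there is no such radius, every admissible edge has growing modes in all large multipoles, with the rate (\ref{rate2}).
\item In Newtonian gravity every truncated Einasto cluster is unstable. So are nearby clusters whose monotone density falls smoothly to zero.
\end{itemize}

Our arguments do not decide the non-admissible radii with $\kappa>\Omega$ throughout, or the untruncated Newtonian profile. We have also not constructed the relativistic even-parity continuation of the Newtonian modes. For applications, the next step is to find how much radial velocity dispersion is needed to suppress the two instabilities.

\end{document}
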